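# The Exact Reach of Non-Disjoint Theory Combination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Przybocki, Toledo and Zohar proved that the classical combination theorems are sharp for one-sorted theories with disjoint signatures. They asked about many-sorted and non-disjoint combination. We give necessary and sufficient conditions in that setting.

First, we determine every class of structures that can replace "infinite" in the Nelson–Oppen theorem. A class works exactly when its theory is locally finite and eliminates quantifiers. This is a converse to Ghilardi's theorem.

Second, over any recursively axiomatized shared theory, a theory has a combination method that works with every partner exactly when it has a computable existential reduction to the shared signature. For recursively axiomatized theories, this holds exactly when finite instantiation is complete.

We also prove that the Noetherian combination theorem is sharp over its standard shared theories. Finally, we construct an extension of Presburger arithmetic that combines with every decidable extension but has no reduction.

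## 1. Introduction

### 1.1 Conventions

We use many-sorted first-order logic with equality and nonempty sorts. Signatures are countable and effectively presented. Fix a finite *shared signature* $\Sigma_0$. A *theory* is a set of sentences in a signature containing $\Sigma_0$. The combination $T_1\oplus T_2$ is the union of the two theories after all sorts and symbols outside $\Sigma_0$ have been renamed apart.

Let $\mathrm{Sat}(T)$ be the set of $T$-satisfiable quantifier-free formulas. As in [PTZ], $T$ is *decidable* if $\mathrm{Sat}(T)$ is decidable, and two theories are *combinable* if their combination is decidable. A theory is *FO-decidable* if the set of all its consequences is decidable. An *extension* of $T_0$ is a theory that entails $T_0$.

A *tuple* $\bar x$ consists of finitely many distinct variables of shared sorts, with at least one variable of each shared sort. For a $\Sigma_0$-theory $S$:

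- $S$ has *quantifier elimination* (QE) if every formula in a tuple $\bar x$ is $S$-equivalent to a quantifier-free formula in $\bar x$.
- $S$ is *locally finite* if, for each $\bar x$, there are only finitely many terms in $\bar x$ up to $S$-provable equality.
- $S_\forall$ is the set of universal consequences of $S$.

Let $\mathcal K$ be a class of $\Sigma_0$-structures. A theory $T$ is *stably $\mathcal K$* if every formula in $\mathrm{Sat}(T)$ is satisfied in a model of $T$ whose $\Sigma_0$-reduct belongs to $\mathcal K$. When $\mathcal K$ is the class of all models of $S$, we say *stably $S$*. If $S=\mathrm{Th}(\mathcal K)$, every stably $\mathcal K$ theory is stably $S$ and entails $S_\forall$.

### 1.2 Previous results

**Disjoint signatures.** Decidable stably infinite theories are combinable [NO, Op]. Shiny and strongly polite theories combine with all decidable theories [TZa, JB]. Without such hypotheses, decidability can be lost [BGNRZ].

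Przybocki, Toledo and Zohar [PTZ] proved the converses for one sort. Only stably infinite theories combine with all decidable stably infinite theories, and only shiny theories combine with all decidable theories. They proved a similar result for Fontaine's gentle theories [Fo]. The later papers [TPZ, TZo] find further sharp classes, again for one sort and disjoint signatures.

**Shared symbols.** The central result is Ghilardi's theorem [Gh]. In our terminology it says:

> If $S$ has QE and is locally finite, then any two decidable stably $S$ theories are combinable.

In Ghilardi's terms, $S$ is the model completion of $S_\forall$, and "stably $S$" is "$S_\forall$-compatible". Ghilardi, Nicolini and Zucchelli [GNZ] replace local finiteness by an ascending chain condition on sets of atoms. In exchange, each component must compute its strongest positive shared consequences.

Other sufficient conditions use shared constructors [TR], shared unary predicates [CFR], reductions to a base theory [KZ, WPK], or finite instantiation in local theory extensions [So, IJS]. To my knowledge, no converse in the sense of [PTZ] was known for any of these results.

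### 1.3 New results

The first theorem classifies all versions of the Nelson–Oppen theorem obtained by replacing "infinite" with another condition on the shared reduct. The condition need not be first-order.

**Theorem 1.** *Let $\mathcal K$ be any nonempty class of $\Sigma_0$-structures, and let $S=\mathrm{Th}(\mathcal K)$. The following are equivalent.*

1. *$S$ has QE and is locally finite.*
2. *For all stably $\mathcal K$ theories $T_1,T_2$, the set $\mathrm{Sat}(T_1\oplus T_2)$ is computable from oracles for $\mathrm{Sat}(T_1)$ and $\mathrm{Sat}(T_2)$.*

*If $S$ is FO-decidable, they are also equivalent to:*

3. *Any two decidable stably $\mathcal K$ theories are combinable.*

*Suppose $S$ is FO-decidable and these conditions hold. Then a decidable extension of $S_\forall$ is combinable with every decidable stably $\mathcal K$ theory if and only if it is stably $S$.*

So each of Ghilardi's hypotheses is necessary: model completion, local finiteness and compatibility. No choice of $\mathcal K$ gives a transfer theorem beyond his. For complete one-sorted $S$, condition 1 says that $S$ is the theory of a uniformly locally finite Fraïssé limit [Ho, §7.4].

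Condition 3 needs some effectiveness hypothesis. For example, it holds vacuously for $\mathcal K=\{(\mathbb Z,0,1,+,\cdot)\}$, because no consistent stably $\mathcal K$ theory is then decidable.

The second theorem identifies the theories that combine with *every* partner. A *fragment* $L$ is a decidable set of $\Sigma_0$-formulas that contains the quantifier-free ones and is closed under $\wedge$, $\vee$, $\exists$ and renaming of variables. The smallest fragment, written $\exists$, consists of the existential formulas.

Let $\mathrm{Sat}_L(T)$ be the set of $T$-satisfiable formulas $\varphi\wedge\psi$ with $\varphi$ quantifier-free and $\psi\in L$. For $L=\exists$, this problem is equivalent to $\mathrm{Sat}(T)$.

Fix a $\Sigma_0$-theory $T_0$. An extension $T$ is **$L$-reducible** if an algorithm, given a quantifier-free $\varphi$ and a tuple $\bar x$, returns $\rho(\bar x)\in L$ such that for every $\Sigma_0$-formula $\theta(\bar x)$,

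$$T\models\varphi\to\theta\iff T_0\models\rho\to\theta .$$

For one sort and pure equality, $\exists$-reducible means shiny, and reducible in the fragment of all formulas means gentle.

**Theorem 2.** *Let $T_0$ be a recursively enumerable (r.e.) $\Sigma_0$-theory, $L$ a fragment, and $T$ an extension of $T_0$. Let $T'$ range over extensions of $T_0$. Consider these conditions.*

- **(a)** *$T$ is $L$-reducible.*
- **(b)** *For each signature, a single oracle machine decides $\mathrm{Sat}(T\oplus T')$ from $\mathrm{Sat}_L(T')$ for all $T'$ in that signature.*
- **(c)** *$\mathrm{Sat}(T\oplus T')$ is Turing reducible to $\mathrm{Sat}_L(T')$ for every $T'$.*
- **(d)** *$T$ is combinable with every decidable $T'$.*
- **(e)** *Finite instantiation is complete for $T$, in the sense defined below.*

*Then:*

1. *(a) and (b) are equivalent.*
2. *They are equivalent to (c) if $T_0$-satisfiability of Boolean combinations of $L$-formulas is decidable.*
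3. *For $L=\exists$, they are equivalent to (d) if $T_0$ is universal, locally finite and FO-decidable.*
4. *For $L=\exists$, they are equivalent to (e) if $T$ is r.e.*

To define (e), fix an effective Skolemization $T^{\mathrm{sk}}$ of $T$. Condition (e) asks for an algorithm that maps $(\varphi,\bar x)$ to a finite conjunction $J$ of quantifier-free instances of axioms of $T^{\mathrm{sk}}$. For every $T'$, and every quantifier-free $\varphi'$ of $T'$ that shares only variables of $\bar x$ with $\varphi\wedge J$, we require

$$\varphi\wedge\varphi'\text{ is }(T\oplus T')\text{-satisfiable}\iff \varphi\wedge J\wedge\varphi'\text{ is }T'\text{-satisfiable}.$$

On the right, the private sorts and symbols of $T^{\mathrm{sk}}$ are uninterpreted. This is the reasoning used for local theory extensions, with any computable choice of instances allowed and with completeness required for every partner.

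Thus reduction and instantiation can simulate every combination method that works with arbitrary partners.

- Part 2 covers shared Presburger arithmetic, real arithmetic and every other FO-decidable theory.
- Part 3 covers many-sorted disjoint combination, as well as shared unary predicates, linear orders and Boolean algebras. Its one-sorted pure-equality case is the shininess theorem of [PTZ].

Part 3 does not extend to all FO-decidable shared theories.

**Theorem 3.** *Let $T_0$ be Presburger arithmetic. There is a recursively axiomatized extension of $T_0$ by one constant that is combinable with every decidable extension of $T_0$, but is not $L$-reducible for any $L$.*

By Theorem 1, a shared theory that is not locally finite requires more of the components than stability and decidability. For countably many types we give a sharp extra requirement.

Call $S$ *effectively small* if, for each tuple, all complete types of $S$ can be listed so that two questions are uniformly decidable:

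- whether a formula belongs to a listed type;
- whether one listed type, after a given renaming of variables, is contained in another.

Let $\mathrm{CS}(S)$ be the class of decidable stably $S$ theories $T$ for which one can decide, given a quantifier-free $\varphi$ and a listed type $p$, whether $T\cup p\cup\{\varphi\}$ is consistent.

**Theorem 4.** *Let $S$ be FO-decidable and effectively small, with QE. A decidable extension of $S_\forall$ is combinable with every member of $\mathrm{CS}(S)$ if and only if it belongs to $\mathrm{CS}(S)$.*

No chain condition is required. For example, the theorem applies to $(\mathbb Z,<,s)$ with $s$ the successor, where the atoms $s^n(x)<y$ violate the chain condition. For integer offsets, divisible torsion-free abelian groups and algebraically closed fields of characteristic zero, we show that $\mathrm{CS}(S)$ is exactly the class used in [GNZ]. Their theorem is therefore sharp in these cases.

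## 2. Spectra, profiles and test theories

Fix $T_0$ and $L$. Let $\mathrm{Tp}(\bar x)$ be the compact space of complete $\Sigma_0$-types in $\bar x$ that contain $T_0$. For a formula or set of formulas $\Gamma$, let $[\Gamma]$ be the set of types containing it. A formula $\psi$ *meets* a set $D$ if $[\psi]\cap D\neq\emptyset$.

For an extension $T$ and a quantifier-free $\varphi$, define the closed set

$$\mathrm{Spec}_T(\varphi;\bar x)=\{p\in\mathrm{Tp}(\bar x): T\cup p\cup\{\varphi\}\text{ is consistent}\}.$$

The formula $\varphi$ may have variables outside $\bar x$. Reducibility says precisely that we can compute $\rho\in L$ with $\mathrm{Spec}_T(\varphi;\bar x)=[\rho]$.

Purification effectively turns a quantifier-free formula of $T_1\oplus T_2$ into an equisatisfiable disjunction of formulas $\varphi_1\wedge\varphi_2$. Here $\varphi_i$ is in the signature of $T_i$, and the common variables lie in a tuple $\bar x$. It therefore suffices to consider such conjunctions.

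**Lemma 5.** *The formula $\varphi_1\wedge\varphi_2$ is $(T_1\oplus T_2)$-satisfiable if and only if $\mathrm{Spec}_{T_1}(\varphi_1;\bar x)\cap\mathrm{Spec}_{T_2}(\varphi_2;\bar x)\neq\emptyset$.*

*Proof.* A model supplies a common type. For the converse, regard variables as constants and apply Robinson's joint consistency theorem [CK]. It says that two consistent theories containing the same complete theory of their common signature have a consistent union. ∎

The *profile* of a closed set $D\subseteq\mathrm{Tp}(\bar x)$ is the set of $L$-formulas in $\bar x$ that meet $D$. Put

$${\downarrow}D=\{p:\text{every }L\text{-formula in }p\text{ meets }D\}.$$

This set is closed, contains $D$, and has the same profile as $D$. For $L=\exists$, preservation of existential formulas under extensions gives:

**(↓)** If $A\subseteq B$ are models of $T_0$, $\bar a$ is in $A$, and $\mathrm{tp}_B(\bar a)\in D$, then $\mathrm{tp}_A(\bar a)\in{\downarrow}D$.

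The following construction generalizes the test theories of [PTZ]. Take a computable sequence of tuples $\bar x_k$ and any closed sets $D_k\subseteq\mathrm{Tp}(\bar x_k)$. With new propositional symbols $P_k$ and disjoint tuples of new constants $\bar c_k$, put

$$T[D]=T_0\cup\{\neg(P_k\wedge P_l):k\neq l\}\cup\{P_k\to\theta(\bar c_k):D_k\subseteq[\theta]\}.$$

No sorts are added, so our necessity results also hold within one-sorted logic.

Call $D$ *$\mathcal K$-supported* if every existential formula that meets $D$ belongs to a type in $D$ realized in some member of $\mathcal K$.

**Lemma 6.**

1. *The spectrum of $P_k\wedge\bar x_k=\bar c_k$ in $T[D]$ is $D_k$.*
2. *$\mathrm{Sat}_L(T[D])$ is computable from $\mathrm{Sat}_L(T_0)$ and the sequence of profiles of the $D_k$.*
3. *If $T_0=\mathrm{Th}(\mathcal K)_\forall$ and every $D_k$ is $\mathcal K$-supported, then $T[D]$ is stably $\mathcal K$.*

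*Proof.* Part 1 holds because $D_k$ is closed.

Let $\chi$ be an instance of $\mathrm{Sat}_L(T[D])$. Replace each $\bar c_k$ by fresh variables $\bar z_k$. Let $\chi_k$ result from making $P_k$ true and all other $P_l$ false. Let $\chi_\infty$ result from making them all false.

A model makes at most one $P_k$ true. If that symbol does not occur in $\chi$, we may make it false. Hence a type $q(\bar y)$ is consistent with $T[D]\cup\{\chi\}$ exactly when:

**(∗)** $q\cup\{\chi_\infty\}$ is consistent, or $q\cup p(\bar z_k)\cup\{\chi_k\}$ is consistent for some $P_k$ occurring in $\chi$ and some $p\in D_k$.

So $\chi$ is satisfiable if and only if $\chi_\infty$ is $T_0$-satisfiable or, for one of these finitely many $k$, the existential projection of $\chi_k$ onto $\bar z_k$ meets $D_k$. These projections belong to $L$, which proves part 2.

For part 3, let $\chi$ be quantifier-free and satisfiable. In the first alternative, $\chi_\infty$ is satisfiable in a member of $\mathcal K$, by the choice of $T_0$. In the second, supportedness gives a witness in $\mathcal K$. In both cases the witness expands to a model of $T[D]$ satisfying $\chi$. ∎

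Write $H$ for the halting set. Let $h(k)\in\mathbb N\cup\{\infty\}$ be the running time of machine $k$, so that $k\in H$ exactly when $h(k)<\infty$. Indexing constraints by $h(k)$ is the device used in [BGNRZ]. In computability theory it is known as Grilliot's trick [Gr].

## 3. Proof of Theorem 1

In this section $T_0=S_\forall$ and $L=\exists$.

### 3.1 Sufficiency

This direction is Ghilardi's argument. We include it because we need its oracle form.

**Lemma 7.** *Let $S$ have QE and let $T$ be stably $S$. Suppose a complete quantifier-free $\Sigma_0$-type $q(\bar x)$ is consistent with $T\cup\{\varphi\}$. Then exactly one type in $[S]$ contains $q$, and that type lies in $\mathrm{Spec}_T(\varphi;\bar x)$.*

*Proof.* By stability and compactness, $T\cup S\cup q\cup\{\varphi\}$ is consistent. Uniqueness follows from QE. ∎

A *table* for $\bar x$ consists of a finite set $U\supseteq\bar x$ of $\Sigma_0$-terms in $\bar x$, together with a conjunction of equations. There is one equation $f(\bar u)=u'$, with $u'\in U$, for every function or constant symbol $f$ of $\Sigma_0$ and every suitable $\bar u$ from $U$. Where a table holds, the values of $U$ form the substructure generated by $\bar x$. A locally finite theory proves a table for each tuple.

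Assume condition 1. Since $T_1$ entails $S_\forall$, we can use $\mathrm{Sat}(T_1)$ to search for a table valid in $T_1$. Let $\delta$ range over the finitely many conjunctions obtained by adding to this table a truth value for each atom with arguments in $U$.

Each consistent $\delta$ determines a complete quantifier-free type. By Lemmas 5 and 7, $\varphi_1\wedge\varphi_2$ is satisfiable if and only if some $\delta$ has $\varphi_i\wedge\delta\in\mathrm{Sat}(T_i)$ for both $i$. This proves conditions 2 and 3.

### 3.2 Necessity

Let $Z$ be the set of consequences of $S$. In this subsection, *decidability, computability, $H$ and $h$ are all relative to $Z$*. In particular, $T_0$ is decidable.

Suppose condition 1 fails. We construct two decidable stably $\mathcal K$ theories that are not combinable. This refutes condition 2. If $Z$ is computable, it also refutes condition 3.

By Lemmas 5 and 6, it suffices to find $\mathcal K$-supported closed sets $D_k,E_k$ with uniformly decidable profiles such that

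$$\{k:D_k\cap E_k=\emptyset\}\text{ is undecidable}.\tag{1}$$

The types realized in $\mathcal K$ are dense in $[S]$, because $S=\mathrm{Th}(\mathcal K)$. Consequently, every relatively clopen subset of $[S]$ is $\mathcal K$-supported.

**Failure of QE.** By compactness, there are two types in $[S]$ that have the same quantifier-free part but disagree on some formula $\theta(\bar x)$. Put $D=[S]\cap[\theta]$ and $E=[S]\cap[\neg\theta]$.

The sets $D,E,{\downarrow}D,{\downarrow}E$ are $\mathcal K$-supported and have decidable profiles. Realizations of the two types generate isomorphic substructures, and these are models of $S_\forall$. By (↓), ${\downarrow}D\cap{\downarrow}E\neq\emptyset$. On the other hand, $D\cap E=\emptyset$.

Take $(D_k,E_k)=(D,E)$ for $k\in H$, and $(D_k,E_k)=({\downarrow}D,{\downarrow}E)$ otherwise. The profiles do not depend on $k$, and (1) holds.

**Failure of local finiteness.** Infinitely many inequivalent terms $t$ of one sort give infinitely many inequivalent formulas $y=t$. So $[S]\subseteq\mathrm{Tp}(\bar x)$ is infinite for some tuple $\bar x$.

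Enumerate the formulas in $\bar x$ and identify each type with its sequence of truth values. Then $[S]$ is the set of paths of a decidable binary tree without dead ends. Say that a node *meets* a set of paths if it lies on one of them. The profile of a set is uniformly computable from the nodes that meet it.

Call a node $\sigma$ *branching* if at least two paths pass through it. Define two sets $\Lambda_0(\sigma)$ and $\Lambda_1(\sigma)$ as follows.

- If $\sigma$ is branching, let $\nu$ be its shortest extension, possibly $\sigma$ itself, that has two children. Then $\Lambda_i(\sigma)$ is the set of paths through $\nu i$.
- Otherwise, both sets consist of the unique path through $\sigma$.

These sets are nonempty and clopen in $[S]$. They are disjoint exactly when $\sigma$ is branching.

We can decide whether a node $\tau$ meets $\Lambda_i(\sigma)$ without knowing whether $\sigma$ is branching. The node $\tau$ must be comparable with $\sigma$. If it passes a fork at or above $\sigma$, it must take direction $i$ at the first such fork.

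*Case 1: the set of branching nodes is undecidable.* Enumerate the nodes as $\sigma_k$ and take $D_k=\Lambda_0(\sigma_k)$, $E_k=\Lambda_1(\sigma_k)$. This gives (1).

*Case 2: the set of branching nodes is decidable.* Isolated paths correspond to minimal non-branching nodes, so we can enumerate them without repetition. If there are any, colour the first one red. For each later one, choose an earlier path that shares the longest initial segment with it. Give the new path the opposite colour, red or blue.

If at least two isolated paths pass through a node, the first two in the enumeration have opposite colours. If at most one isolated path passes through a branching node, that node has an extension lying on no isolated path.

Define the closed sets

$$D^\infty=[S]\setminus\{\text{blue paths}\},\qquad E^\infty=[S]\setminus\{\text{red paths}\}.$$

By the preceding paragraph, every branching node has an extension all of whose paths lie in $D^\infty$. The same holds for $E^\infty$. This has two consequences.

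- A node meets $D^\infty$ exactly when it is branching or its unique path is red. This is decidable. The same holds for $E^\infty$ with blue.
- Each of the two sets has dense interior relative to $[S]$, and so is $\mathcal K$-supported.

Both sets contain every non-isolated path. Such a path exists because $[S]$ is infinite and compact. Thus $D^\infty\cap E^\infty\neq\emptyset$.

For finite $t$, let $D^t$ be the union of the sets $\Lambda_0(\sigma)$ over the nodes $\sigma$ of length $t$ that meet $D^\infty$. Let $E^t$ be the union of the sets $\Lambda_1(\sigma)$ over the nodes of length $t$ that meet $E^\infty$.

These sets are relatively clopen. They are disjoint, because a node meeting both $D^\infty$ and $E^\infty$ is branching. Moreover, $D^t$ and $D^\infty$ meet the same nodes of length at most $t$, and so do $E^t$ and $E^\infty$.

Put $D_k=D^{h(k)}$ and $E_k=E^{h(k)}$. To decide whether $\tau$ meets $D_k$, run machine $k$ for $|\tau|$ steps. If it halts, use $D^{h(k)}$. Otherwise use $D^\infty$, which gives the same answer. Treat $E_k$ in the same way. Finally, $D_k\cap E_k=\emptyset$ exactly when $k\in H$, which is (1).

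### 3.3 Sharpness

**Lemma 8.** *If $S$ is FO-decidable, there is a decidable stably $\mathcal K$ theory $T^*$ such that every extension of $S_\forall$ combinable with $T^*$ is stably $S$.*

*Proof.* Fix a tuple $\bar x$. Let $D_k=[S]$ for $k\in H$, and $D_k=\mathrm{Tp}(\bar x)$ otherwise. These two sets are $\mathcal K$-supported and have the same decidable profile. Put $T^*=T[D]$.

Suppose $\varphi$ is $T$-satisfiable but not $(T\cup S)$-satisfiable. Its spectrum is nonempty and disjoint from $[S]$. It therefore intersects $D_k$ exactly when $k\notin H$, and $T\oplus T^*$ is undecidable. ∎

Lemma 8 gives one direction of the last assertion of Theorem 1. Section 3.1, which used only that the theories are stably $S$, gives the other. ∎

## 4. Proof of Theorem 2

Assume (a), and let $\rho$ be the reduction of $(\varphi,\bar x)$. By Lemma 5, $\varphi\wedge\varphi'$ is $(T\oplus T')$-satisfiable exactly when $\varphi'\wedge\rho\in\mathrm{Sat}_L(T')$. This gives (b) and (c), and also (d) when $L=\exists$. We now prove the remaining implications.

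Enumerate the $L$-formulas in $\bar x$ as $\psi_0,\psi_1,\dots$, and view sets of them as binary sequences. A set $X$ of such formulas is a profile if and only if

$$T_0\models\psi_i\to\psi_{j_1}\vee\dots\vee\psi_{j_m}\text{ and }\psi_i\in X\ \Longrightarrow\ \text{some }\psi_{j_l}\in X\qquad(m\geq0).$$

Necessity is clear. For sufficiency, compactness shows that $\{p:p\cap L\subseteq X\}$ has profile $X$.

Since $T_0$ is r.e., the set $I(\bar x)$ of profiles is *effectively closed*, uniformly in $\bar x$. This means that its complement is an r.e. union of cylinders. We use the following consequence of compactness: it is semidecidable whether finitely many given cylinders cover an effectively closed set.

### 4.1 Uniform methods give reductions

**Lemma 9.** *Suppose one oracle machine, given $(\varphi,\bar x)$ and the profile of any closed $D\subseteq\mathrm{Tp}(\bar x)$, decides whether $D$ intersects $\mathrm{Spec}_T(\varphi;\bar x)$. Then $T$ is $L$-reducible.*

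*Proof.* We adapt Nerode's compactness argument for truth-table reductions (see [Soa]). Given $(\varphi,\bar x)$, search for $n$ and $V\subseteq\{0,1\}^n$ with these properties:

- Every profile begins with a string in $V$.
- For each $\sigma\in V$, the machine halts using only the oracle bits in $\sigma$. Call its output $v(\sigma)\in\{0,1\}$.
- The function $v$ is monotone on $V$ in the coordinatewise order.

All three properties are semidecidable. To see that the search succeeds, use compactness to choose $n$ bounding the oracle use on all profiles. Let $V$ be exactly the set of their initial segments of length $n$. If $\sigma\leq\tau$ come from closed sets $D$ and $E$, then $D\cup E$ also gives $\tau$. Hence $v(\sigma)\leq v(\tau)$.

From the $V$ found, output

$$\rho=\bigvee_{\sigma\in V,\ v(\sigma)=1}\ \bigwedge_{\sigma(i)=1}\psi_i .$$

For a type $p$, let $\tau\in V$ begin the profile of $\{p\}$. Then $p$ lies in the spectrum exactly when $v(\tau)=1$. By monotonicity, this holds exactly when $\rho\in p$. ∎

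Assume (b), and use the signature that adds to $\Sigma_0$ infinitely many constants of each sort. For closed $D\subseteq\mathrm{Tp}(\bar x)$, put

$$T'_D=T_0\cup\{\theta(\bar c):D\subseteq[\theta]\}.$$

A query to $\mathrm{Sat}_L(T'_D)$ becomes a query to the profile of $D$: existentially quantify its free variables and its other new constants, then replace $\bar c$ by $\bar x$. Running the machine from (b) on $\varphi\wedge\bar x=\bar c$ gives the hypothesis of Lemma 9. This proves part 1.

**Corollary 10.** *Suppose that, on this input, the machine makes at most $q$ queries for every partner. Then $\rho$ can be chosen as a disjunction of at most $q$ translated queries from a single run. In particular, a polynomial-time method yields reductions of polynomial size.*

*Proof.* The spectrum $C$ is clopen by part 1. Run the machine with $D$ equal to the complement of $C$. Each query $\psi$ answered negatively has $[\psi]\subseteq C$. If some $p\in C$ contained none of these queries, then $D\cup\{p\}$ would produce the same run while requiring the opposite answer. ∎

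### 4.2 Non-uniform methods are uniform

Assume (c) and the hypothesis of part 2. In particular, $\mathrm{Sat}_L(T_0)$ is decidable. Lemmas 5 and 6 give:

**(†)** For any computable sequence $(\varphi_k,\bar x_k)$ with spectra $C_k$, and any closed sets $D_k$, the set $\{k:D_k\cap C_k\neq\emptyset\}$ is computable from the sequence of profiles of the $D_k$.

**Step 1: the answer depends only on the profile.** Fix $(\varphi,\bar x)$ with spectrum $C$. Suppose $D$ and $E$ have the same profile $X$, and only $D$ intersects $C$. Choose a set of integers not computable from $X$. Put $D_k=D$ for $k$ in this set and $D_k=E$ otherwise. This contradicts (†).

So the answer is given by a function $f:I(\bar x)\to\{0,1\}$.

**Step 2: $f$ is continuous.** Otherwise there are profiles $X_\infty$ and $X_n$, for $n\in\mathbb N$, such that $X_n$ agrees with $X_\infty$ on the first $n$ bits but $f(X_n)\neq f(X_\infty)$.

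Choose an oracle $Z$ that computes this entire family. Let $h$ be running time relative to $Z$. The sequence $(X_{h(k)})_k$ is $Z$-computable, since its $i$th bit in position $k$ is determined after running machine $k$ for $i$ steps. By (†), the sequence $f(X_{h(k)})$ is $Z$-computable too. But this sequence decides the halting problem relative to $Z$, a contradiction.

**Step 3: one machine computes all these functions.** We use forcing with effectively closed sets, as in Jockusch and Soare [JS].

Computably list all pairs $(\varphi_k,\bar x_k)$, each infinitely often. Write $I_k=I(\bar x_k)$, and let $f_k$ be the corresponding function. For $X\in\prod_kI_k$, put $F(X)(k)=f_k(X_k)$. By (†), $F(X)$ is computable from $X$.

A *condition* is a set $Q\times\prod_{k\geq m}I_k$, where $Q\subseteq\prod_{k<m}I_k$ is nonempty and effectively closed. A condition *defeats* an oracle machine $\Phi$ if none of its members $X$ satisfies $\Phi^X=F(X)$.

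Suppose every machine could be defeated inside every condition. A decreasing sequence of conditions would then defeat all machines. By compactness it has a common member $X$, and $F(X)$ is not computable from $X$. This is impossible. So fix a machine $\Phi$ and a condition, given by $m$ and $Q$, inside which $\Phi$ cannot be defeated.

*Every halting computation $\Phi^X(k)$ on this condition is correct.* Indeed, $f_k$ is continuous, so finitely many bits of $X$ would force any error. Fixing those bits would defeat $\Phi$.

Next, we can decide whether a string $\sigma$ begins some profile. This happens exactly when, for every $i$ with $\sigma(i)=1$, the formula

$$\psi_i\wedge\bigwedge_{\sigma(j)=0}\neg\psi_j$$

is $T_0$-satisfiable. For sufficiency, let $D$ contain one witnessing type for each such $i$.

For $k\geq m$, define an oracle procedure $\Psi(k,Y,W)$ as follows. It uses $Y$ for the coordinates below $m$ and $W$ for coordinate $k$. For the other coordinates, it searches for finitely many initial segments of profiles that suffice to make $\Phi(k)$ halt. It returns that output.

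If $Y\in Q$ and $W\in I_k$, the segments extend to a member of the condition. Any output is therefore $f_k(W)$.

*The procedure halts on all of $Q\times I_k$.* Otherwise, the pairs on which it diverges form a nonempty effectively closed set. Restricting to these pairs gives a condition on which $\Phi^X(k)$ always diverges. That condition defeats $\Phi$.

It remains to remove $Y$. Given $k$ and $W\in I_k$, search for finitely many cylinders covering $Q$, each of whose defining bits makes $\Psi(k,\cdot,W)$ halt with one common output. Compactness shows that the search succeeds. Since $Q\neq\emptyset$, the output is $f_k(W)$.

Every pair $(\varphi,\bar x)$ occurs at some $k\geq m$, so Lemma 9 applies. This proves part 2.

### 4.3 Decidable partners suffice in the locally finite case

Assume (d) and the hypotheses of part 3. We work with pointed models $(A,\bar a)$ of $T_0$.

Given an existential $\psi$, we can compute a bound $b(\psi)$ such that every pointed model of $\psi$ has a pointed substructure of size at most $b(\psi)$ satisfying $\psi$. To do so, find a $T_0$-provable table for the free and quantified variables of $\psi$. Substructures are again models of $T_0$, since $T_0$ is universal. We can also list the finite pointed models of each size up to isomorphism, and compute a formula isolating the type of each.

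Write $C=\mathrm{Spec}_T(\varphi;\bar x)$, and call a pointed model *good* if its type lies in $C$.

**Step 1: we can decide whether an arbitrary formula $\theta$ meets $C$, uniformly in $(\varphi,\bar x,\theta)$.** List all such triples and put $D_k=[\theta_k]$. The theory $T[D]$ is decidable, so (d) gives the claim. In particular, goodness of finite pointed models is uniformly decidable.

**Step 2: extensions of good models are good.** Suppose $(A,\bar a)\subseteq(B,\bar a)$ and only the former is good. Since $C$ is closed, there is a clopen $D$ that contains $\mathrm{tp}_B(\bar a)$ and is disjoint from $C$. By (↓), the set ${\downarrow}D$ intersects $C$.

Put $D_k=D$ for $k\in H$ and $D_k={\downarrow}D$ otherwise. Then $T[D]$ is decidable but is not combinable with $T$, contradicting (d).

**Step 3: $C$ is defined by an existential formula.** For a finite pointed model $M$, let $\varepsilon_M(\bar x)$ be an existential formula saying that $M$ embeds. If $M$ is good, then $[\varepsilon_M]\subseteq C$ by Step 2.

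Let $E^\infty$ be the closed set of types containing no $\varepsilon_M$ with $M$ good. For finite $t$, let $E^t$ be the finite set of types of pointed models of size at most $t$ that are not good. Then

$$E^t\subseteq E^{t+1}\subseteq E^\infty,\qquad E^t\cap C=\emptyset.$$

If an existential $\psi$ meets $E^\infty$, passing to a small substructure shows that it meets $E^{b(\psi)}$. Hence $\psi$ meets $E^{h(k)}$ exactly when it meets $E^{\min(h(k),b(\psi))}$. The sets $E^{h(k)}$ therefore have uniformly decidable profiles.

If $E^\infty$ intersected $C$, then $E^{h(k)}$ would intersect $C$ exactly when $k\notin H$. This contradicts (d). So the sets $[\varepsilon_M]$ with $M$ good cover $C$. By compactness, $C$ is a finite union of them.

**Step 4: such a formula can be found.** Search for an existential $\rho$ such that $\neg\rho$ does not meet $C$ and all pointed models of $\rho$ of size at most $b(\rho)$ are good. Both tests are decidable by Step 1. By Step 2, they hold together exactly when $[\rho]=C$. By Step 3, the search ends. This proves part 3.

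### 4.4 Finite instantiation

Assume (a), with $L=\exists$ and $T$ r.e. Then $T^{\mathrm{sk}}\models\varphi\to\rho$, and $\neg\rho$ is universal. By Herbrand's theorem, there is a finite conjunction $J$ of instances such that $\varphi\wedge J\to\rho$ is logically valid. We can find one by enumerating proofs.

Any model of $T\oplus T'$ satisfying $\varphi\wedge\varphi'$ has a Skolem expansion, and this expansion satisfies $J$. Conversely, if $\varphi\wedge J\wedge\varphi'$ is $T'$-satisfiable, then so is $\rho\wedge\varphi'$. Lemma 5 then shows that $\varphi\wedge\varphi'$ is $(T\oplus T')$-satisfiable. This proves (e).

Now assume (e), and apply Ackermann's reduction [Ac] to $\varphi\wedge J$. That is, name its subterms by variables, split on the truth values of atoms with private predicates, and replace the private symbols by their congruence constraints. Variables of private sorts then occur only in equalities, and a finite case split removes them. Existentially quantify all remaining variables outside $\bar x$.

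The resulting existential formula $\rho(\bar x)$ holds in a pointed $\Sigma_0$-structure exactly when that structure expands to a model of $\varphi\wedge J$. For any type $p$, apply (e) with $T'=T_0\cup p(\bar c)$ and with $\varphi'$ the formula $\bar x=\bar c$. It says that $p\in\mathrm{Spec}_T(\varphi;\bar x)$ exactly when $\rho\in p$. This proves (a) and completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 3

Let $T_0=\mathrm{Th}(\mathbb Z,0,1,+,<)$. For a binary string $\sigma$ of length $n$, let $\theta_\sigma(x)$ be the existential formula

$$x\equiv\sum_{i<n}\sigma(i)2^i\pmod{2^n}.$$

These formulas assign an infinite binary digit sequence to each element of each model of $T_0$.

Take a Kleene tree $R$, that is, an infinite decidable binary tree with no computable path (see [Soa]). Call a minimal string outside $R$ an *exit*. Exits are pairwise incomparable, and every infinite sequence either is a path of $R$ or extends an exit.

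Let $g_s$ be the leftmost node of $R$ of length $s$. The nodes $g_s$ converge to the leftmost path $g$. Let $O$ be the decidable set of exits of the form $g_s0$ or $g_s1$.

The set $O$ is infinite. Otherwise $g_{s+1}=g_s0$ for all large $s$, and $g$ would be computable. Also, each initial segment of $g$ is extended by all but finitely many members of $O$.

With a new constant $c$, put

$$T=T_0\cup\{\neg\theta_\sigma(c):\sigma\in O\}.$$

**$T$ is not reducible.** If $\mathrm{Spec}_T(x=c;x)$ were defined by one formula, then by compactness finitely many of the new axioms would imply all the others over $T_0$. An integer satisfying $\theta_\sigma$ for an omitted $\sigma\in O$ shows that they do not.

**$T$ is combinable with every decidable extension $T'$.** Given a quantifier-free formula of $T\oplus T'$, replace $c$ by a fresh variable $x$ to obtain a formula $\chi$ of $T'$. Let $D$ be the set of digit sequences of $x$ in models of $T'\cup\{\chi\}$.

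The set $D$ is closed by compactness. We can decide whether a string $\sigma$ meets $D$, by testing $\chi\wedge\theta_\sigma(x)$. The original formula is satisfiable exactly when some member of $D$ extends no string in $O$.

Run two searches in parallel.

- If an exit outside $O$ meets $D$, answer "satisfiable".
- If the cylinders of finitely many strings in $O$ cover $D$, answer "unsatisfiable".

Each individual test is decidable, and both answers are correct. Suppose neither search ends.

By compactness, some member of $D$ extends no string in $O$. It extends no other exit either, so it is a path of $R$. The paths of $R$ that lie in $D$ thus form a nonempty effectively closed set with no computable member. The member of an effectively closed singleton is computable. So this set contains a path $y\neq g$.

Choose an initial segment $\tau$ of $y$ so long that no member of $O$ extends it. The leftmost member of $D$ extending $\tau$ is computable, so it extends an exit. Since $\tau\in R$, this exit extends $\tau$ and is therefore outside $O$. The first search would have found it, a contradiction. ∎

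## 6. Proof of Theorem 4

Here $T_0=S_\forall$, $L=\exists$, and $\mathcal K$ is the class of all models of $S$.

**Members of $\mathrm{CS}(S)$ are combinable with each other.** By Lemmas 5 and 7, $\varphi_1\wedge\varphi_2$ is satisfiable exactly when some listed type lies in both spectra. This is semidecidable.

If the formula is unsatisfiable, the two spectra are disjoint closed sets. By compactness and QE, a quantifier-free $\theta(\bar x)$ separates their intersections with $[S]$. By stability, $\varphi_1\wedge\neg\theta\notin\mathrm{Sat}(T_1)$ and $\varphi_2\wedge\theta\notin\mathrm{Sat}(T_2)$. Any such $\theta$ certifies unsatisfiability, so unsatisfiability is also semidecidable.

**No other theory combines with all of them.** Suppose $T$ is combinable with every member of $\mathrm{CS}(S)$.

The theory $T^*$ of Lemma 8 belongs to $\mathrm{CS}(S)$. Indeed, each of its sets $D_k$ contains $[S]$. So for $q\in[S]$, condition (∗) only asks whether $q$ contains a computable existential formula. By Lemma 8, $T$ is stably $S$.

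Now enumerate all listed types as $p_k$, and put $D_k=\{p_k\}$. By Lemma 6, $T[D]$ is decidable and stably $S$. To show that it belongs to $\mathrm{CS}(S)$, by (∗) it suffices to decide the consistency of

$$q(\bar y)\cup p_k(\bar z_k)\cup\{\chi_k\}$$

for listed $q$. Inconsistency is semidecidable by proof search. Consistency is semidecidable as well. It is witnessed by a listed type in $\bar y\bar z_k$ that contains $q$, $p_k(\bar z_k)$ and the existential projection of $\chi_k$.

Thus $T\oplus T[D]$ is decidable. By Lemmas 5 and 6, we can decide whether $p_k$ lies in a given spectrum of $T$. Hence $T\in\mathrm{CS}(S)$. ∎

To compare with [GNZ], call a formula *positive* if it is built from $\Sigma_0$-atoms, $\top$ and $\bot$ using $\wedge$ and $\vee$. Their effectiveness requirement is that, given $(\varphi,\bar x)$, one can compute a *strongest positive consequence*. This is a positive $T$-consequence of $\varphi$ in $\bar x$ that implies all the others modulo $S_\forall$.

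**Proposition 11.** *Let $S$ be as in Theorem 4. Suppose that for each listed type $p$ we can compute a conjunction of atoms $\beta_p\in p$ that implies every atom of $p$ modulo $S$. Then a decidable stably $S$ theory belongs to $\mathrm{CS}(S)$ if and only if its strongest positive consequences are computable.*

*Proof.* Put $C=\mathrm{Spec}_T(\varphi;\bar x)\cap[S]$. The sets $[\beta_p]$ with $p\in C$ cover $C$. By compactness and stability,

$$T\models\varphi\to\beta_{p_1}\vee\dots\vee\beta_{p_m}\quad\text{for some }p_1,\dots,p_m\in C.$$

Every positive consequence belongs to each $p_j$, so it follows from each $\beta_{p_j}$. Any such disjunction is therefore a strongest positive consequence. If $T\in\mathrm{CS}(S)$, we can search for one.

Conversely, given a listed type $p$, compute a strongest positive consequence $\pi$ of $\varphi\wedge\beta_p$. If $p\in C$, then $\pi\in p$. If $\pi\in p$, apply the preceding description to $\varphi\wedge\beta_p$. It gives $q\in C$ with $\beta_p\in q$ and $\beta_q\in p$. Then $p$ and $q$ contain the same atoms, so $p=q$ by QE. Thus $p\in C$ exactly when $\pi\in p$, which is decidable. ∎

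The hypotheses hold for $\mathrm{Th}(\mathbb Z,s)$, for nontrivial divisible torsion-free abelian groups, and for algebraically closed fields of characteristic zero. Their types are listed, respectively, by finite systems of offset equations, by subspaces of $\mathbb Q^n$, and by prime ideals of $\mathbb Q[\bar x]$.

## 7. What remains open

Theorem 3 shows that, over arithmetic, combinability with all decidable partners is strictly weaker than reducibility. We have not characterized that larger class. As in [PTZ], our test theories use infinitely many private symbols, and we do not address finitely axiomatized partners. Corollary 10 bounds the size of reductions, but an exact characterization of polynomial-time combination is still missing.

## References

- **[Ac]** W. Ackermann. *Solvable Cases of the Decision Problem.* North-Holland, 1954.
- **[BGNRZ]** M. P. Bonacina, S. Ghilardi, E. Nicolini, S. Ranise, D. Zucchelli. Decidability and undecidability results for Nelson–Oppen and rewrite-based decision procedures. IJCAR 2006.
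- **[CFR]** P. Chocron, P. Fontaine, C. Ringeissen. A gentle non-disjoint combination of satisfiability procedures. IJCAR 2014.
- **[CK]** C. C. Chang, H. J. Keisler. *Model Theory*, 3rd ed. North-Holland, 1990.
- **[Fo]** P. Fontaine. Combinations of theories for decidable fragments of first-order logic. FroCoS 2009.
- **[Gh]** S. Ghilardi. Model-theoretic methods in combined constraint satisfiability. *J. Automated Reasoning* 33 (2004), 221–249.
- **[GNZ]** S. Ghilardi, E. Nicolini, D. Zucchelli. A comprehensive combination framework. *ACM Trans. Computational Logic* 9(2), 2008.
- **[Gr]** T. Grilliot. On effectively discontinuous type-2 objects. *J. Symbolic Logic* 36 (1971).
- **[Ho]** W. Hodges. *Model Theory.* Cambridge University Press, 1993.
- **[IJS]** C. Ihlemann, S. Jacobs, V. Sofronie-Stokkermans. On local reasoning in verification. TACAS 2008.
- **[JB]** D. Jovanović, C. Barrett. Polite theories revisited. LPAR 2010.
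- **[JS]** C. Jockusch, R. Soare. $\Pi^0_1$ classes and degrees of theories. *Trans. AMS* 173 (1972).
- **[KZ]** D. Kapur, C. Zarba. A reduction approach to decision procedures. Technical report, University of New Mexico, 2005.
- **[NO]** G. Nelson, D. Oppen. Simplification by cooperating decision procedures. *ACM TOPLAS* 1 (1979), 245–257.
- **[Op]** D. Oppen. Complexity, convexity and combinations of theories. *Theoret. Comput. Sci.* 12 (1980), 291–302.
- **[PTZ]** B. Przybocki, G. V. Toledo, Y. Zohar. Characterizing sets of theories that can be disjointly combined. POPL 2026. arXiv:2511.17374.
- **[So]** V. Sofronie-Stokkermans. Hierarchic reasoning in local theory extensions. CADE 2005.
- **[Soa]** R. Soare. *Turing Computability.* Springer, 2016.
- **[TPZ]** G. V. Toledo, B. Przybocki, Y. Zohar. Bringing closure to theory combination properties. arXiv:2605.30762, 2026.
- **[TR]** C. Tinelli, C. Ringeissen. Unions of non-disjoint theories and combinations of satisfiability procedures. *Theoret. Comput. Sci.* 290 (2003), 291–353.
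- **[TZa]** C. Tinelli, C. Zarba. Combining nonstably infinite theories. *J. Automated Reasoning* 34 (2005), 209–238.
- **[TZo]** G. V. Toledo, Y. Zohar. Two generalizations of shininess. arXiv:2610.04228, 2026.
- **[WPK]** T. Wies, R. Piskac, V. Kuncak. Combining theories with shared set operations. FroCoS 2009.
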